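\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{subsection}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pp}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Id}{\operatorname{Id}}

\begin{document}

\title{Kleinian Functions and Kummer Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Kleinian functions $\wp_{ij}$, which are second logarithmic
derivatives of a theta function, generalize the Weierstrass
$\wp$--function. We prove that on every indecomposable principally
polarized abelian variety they generate the field of even abelian
functions. More generally, in dimension at least two, we determine the
field they generate whenever the divisor of the theta function has an
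ample component. It consists of the functions invariant under the
symmetries $z\mapsto\pm z+w$ of the divisor. It follows that the
projection of a Kummer variety from $\Gamma_{00}$ is birational onto
its image.

In dimension at least three the theorem comes from a local rigidity
property, which also characterizes a theta function by the algebraic
relations among its $\wp_{ij}$. For surfaces the proof is global.
Hirzebruch's configuration of four elliptic curves shows that the
hypothesis on the divisor cannot be omitted.
\end{abstract}

\maketitle

\section{Introduction.}

Let $A=V/\Lambda$ be a complex abelian variety of dimension $g$, let
$D$ be an ample effective divisor on $A$, and let $\theta$ be a theta
function with divisor $D$. The {\em Kleinian functions}
$$
\wp_{ij}\,=\,-\frac{\partial^2\log\theta}{\partial z_i\,\partial z_j}
$$
are rational functions on $A$, regular off $D$. They are one of the
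standard sources of abelian functions (\cite{Tata}). For the origin of
an elliptic curve one obtains the Weierstrass function, up to an
additive constant, and a basic theorem says that every even elliptic
function is a rational function of it. This paper answers the
corresponding question in several variables: which abelian functions
are rational functions of the $\wp_{ij}$?

The answer is classical for the theta divisor of a curve of genus two,
where $\wp_{11},\wp_{12},\wp_{22}$ are coordinates on Kummer's quartic
surface (\cite{Baker}). For hyperelliptic Jacobians it follows from
the explicit solution of the Jacobi inversion problem (\cite{BEL}),
and there are explicit descriptions of the function field for further
families of plane curves (see \cite{Bernatska}). These methods use the
equation of a curve. For an arbitrary abelian variety, Barsotti's
theory generates the function field by logarithmic derivatives of
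$\theta$, allowing all orders $\geq2$ (\cite{Barsotti}; see also
\cite{Bottacin,Previato}). For the second derivatives alone, Ben-Zvi
and Biswas \cite{BB} proved that they define a finite map on the
complement of the theta divisor of a Jacobian, and therefore a
generically finite map on a general principally polarized abelian
variety. We know of no earlier determination of the degree of this
map for a general principally polarized abelian variety of dimension
$g\geq4$, or for arbitrary irreducible ample divisors.

Let $G$ be the finite group of transformations $z\mapsto\pm z+w$ of
$A$ which preserve $D$. The $\wp_{ij}$ are invariant under $G$. Our
main result, Theorem~\ref{main}, states that {\em if $g\geq2$ and some
irreducible component of $D$ is ample, then the $\wp_{ij}$ generate
$\C(A)^G$}. No assumption is made on the singularities of $D$ or on the
type of the polarization. The hypothesis holds for every irreducible
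ample divisor, and for every nonzero effective divisor on a simple
abelian variety.

This settles the question for all principal polarizations: the
$\wp_{ij}$ generate the function field of the product of the Kummer
varieties of the indecomposable factors. In the indecomposable case we
obtain a canonical birational model of the Kummer variety in a
projective space of dimension $g(g+1)/2$, by projecting from the linear
system $\Gamma_{00}$ of van Geemen and van der Geer \cite{GG}. There is
also a statistical consequence. Agostini and Am\'endola \cite{AA}
interpret the logarithmic derivatives of $\theta$ as cumulants of
complex discrete Gaussians on $\Z^g$. For a fixed matrix parameter and
$g\leq2$, they show that the moments of order at most three determine
the distribution. We find that for every $g$ and every fixed
indecomposable matrix parameter, the covariance alone determines a
general such distribution, up to translation and reflection.

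The proof studies the map $H=\Hess\log\theta$ near its poles. We first
show that $H$ is finite on $A\setminus D$ for every ample $D$. As in
\cite{BB}, finiteness is deduced from properness. The degree of $H$ is
then the number of local maps $\varphi$ with $H\circ\varphi=H$. The
differential of such a map is a symmetrizer of the cubic form of third
derivatives of $\log\theta$. (The algebra of symmetrizers is Harrison's
center of a form \cite{Harrison}, and the use of symmetrizers in
generic Torelli problems goes back to Donagi \cite{Donagi}. A related
reconstruction problem for Hessians of polynomials is studied in
\cite{Sendra}.) For $g\geq3$ we rescale near a point of $D$ and find
that all symmetrizers are scalar.

A binary cubic always has nonscalar symmetrizers, so surfaces need a
different argument. Here we compute the Jacobian determinant of
$\varphi$ along $D$ and compare its mean with its mean square. This
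shows that $\varphi$ preserves the holomorphic two--form, and purity of
the branch locus then forces $\varphi$ to be affine.

We do not determine the field for all divisors with no ample component.
For those, second and third derivatives together still suffice
(Proposition~\ref{third}), but the conclusion of the main theorem can
fail. For Hirzebruch's four elliptic curves \cite{Hirzebruch} we show
that $H$ has degree six, although $G$ has order two.

In \S\,\ref{hessians} we prove finiteness and carry out the local
analysis. The main theorem and the example are in \S\,\ref{field}, and
the consequences are collected in \S\,\ref{consequences}. A reader
interested only in $g\geq3$ may skip \S\,\ref{surfaces}.

\section{Hessians and cubic forms.}\label{hessians}

\subsection{Notations.}\label{notations}
Throughout, $D$ is an ample effective divisor on $A=V/\Lambda$,
possibly reducible or nonreduced, and $\F=\C(A)$. We identify functions
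on $A$ with periodic functions on $V$, and also write $D$ for its
preimage in $V$. The tensors of first, second and third derivatives of
$\log\theta$ are denoted by
$$
\zeta(z)\in V^*,\qquad H(z)\in\Sym^2V^*,\qquad T(z)\in\Sym^3V^*.
$$
The last two are periodic, with components $-\wp_{ij}$ and
$-\wp_{ijk}$. Another choice of $\theta$ changes $H$ by a constant, so
the field
$$
\Pc\,=\,\C(\wp_{ij})\,\subset\,\F
$$
depends only on $D$.

Let $G$ be the group of transformations $z\mapsto\pm z+w$ of $A$
preserving $D$, and $G_0\subset G$ the subgroup of translations. Both
are finite, since $D$ is ample. A transformation $s(z)=\pm z+w$ lies in
$G$ if and only if $H\circ s=H$. Indeed, $H\circ s-H$ is the Hessian of
$\log(\theta\circ s/\theta)$. If it vanishes, then
$\theta\circ s/\theta$ is the exponential of an affine function, so
$s\in G$. If $s\in G$, then $H\circ s-H$ is holomorphic on $A$, hence
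constant, and the constant is zero because $s$ has finite order. In
particular $\Pc\subset\F^G$.

We use the standard fact that an irreducible divisor in $A$ is ample if
and only if its Gauss map to $\Pp(V^*)$ is dominant. (See
\cite[\S\,4.4]{BL} for ample divisors. A nonample effective divisor is
invariant under an abelian subvariety of positive dimension.) If a
hypersurface is locally a graph $z_g=\gamma(z_1,\dots,z_{g-1})$ in
linear coordinates, we call a point of it {\em nondegenerate} when
$\Hess\gamma$ is nondegenerate there. Thus a general point of an
irreducible ample divisor is nondegenerate. On an abelian surface, the
nonample irreducible curves are the translates of elliptic subgroups.

\subsection{Finiteness.}
The next argument is a second order variant of the usual proof, by
arcs, that a function is integral over its Jacobian ideal.

\subsubsection{Lemma.}\label{arc}
Let $z(t)$ be a germ of a holomorphic arc in $V$, not contained in $D$,
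with $z(0)\in D$. Then $H(z(t))$ has a pole at $t=0$.

\subsubsection{Proof.}
The function $\zeta(z(t))$ is meromorphic, and
$$
\frac{d}{dt}\,\zeta(z(t))=H(z(t))\bigl(\dot z(t),\,\cdot\,\bigr),
\qquad
\frac{d}{dt}\log\theta(z(t))=\zeta(z(t))\bigl(\dot z(t)\bigr).
$$
If $H(z(t))$ were holomorphic, the first equation would make
$\zeta(z(t))$ holomorphic. By the second, $\theta(z(t))$ would have a
holomorphic logarithmic derivative. This is impossible, since it
vanishes at $t=0$.

\subsubsection{Proposition.}\label{finite}
The morphism $H:A\setminus D\to\Sym^2V^*$ is finite.

\subsubsection{Proof.}
The closure of the graph of $H$ in $A\times\Sym^2V^*$ is proper over
$\Sym^2V^*$. Suppose it has a point over $D$. Take an irreducible curve
in the closure which passes through this point and meets the graph. Its
normalization gives an arc contradicting Lemma~\ref{arc}. So the graph
is closed and $H$ is proper. Since $A\setminus D$ is affine, $H$ is
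finite.

\subsubsection{}
We write $K=H(A\setminus D)$. It is a closed irreducible subvariety of
$\Sym^2V^*$ of dimension $g$, with function field $\Pc$.

\subsection{Branches and symmetrizers.}

\subsubsection{Definition.}
A {\em branch} is a holomorphic map $\varphi:U\to V\setminus D$,
defined on a connected open set $U\subset V\setminus D$, such that
$H\circ\varphi=H$.

\subsubsection{}\label{count}
Over a dense open subset of $K$ the map $H$ is an unramified covering
of degree $[\F:\Pc]$. This degree is therefore the number of germs of
branches at a general point, counted modulo $\Lambda$. In view of
\S\,\ref{notations}, to prove $\Pc=\F^G$ it suffices to show that every
branch has the form $\pm z+w$.

\subsubsection{Definition.}
A {\em symmetrizer} of a symmetric trilinear form $C$ on $V$ is an
endomorphism $M$ of $V$ such that $C(Mv_1,v_2,v_3)=C(v_1,Mv_2,v_3)$ for
all $v_1,v_2,v_3\in V$.

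\subsubsection{Lemma.}\label{symmetrizer}
Let $u$ be a holomorphic function on an open subset of $V$, and
$\varphi$ a holomorphic map with $(\Hess u)\circ\varphi=H$. Then
$d\varphi_z$ is a symmetrizer of $T(z)$. In particular this holds for
every branch.

\subsubsection{Proof.}
Put $\psi=(du)\circ\varphi$, a function with values in $V^*$. For
$v_1,v_2\in V$ we have
$\partial_{v_2}\psi=H(\partial_{v_2}\varphi,\cdot)$, and so
$$
\partial_{v_1}\partial_{v_2}\psi\,=\,
T(v_1,\partial_{v_2}\varphi,\cdot)
+H(\partial_{v_1}\partial_{v_2}\varphi,\cdot).
$$
The left side and the last term are symmetric in $v_1,v_2$. Hence so
is the remaining term.

\subsection{Local rigidity.}

\subsubsection{Lemma.}\label{scalar}
Suppose that $g\geq3$ and that $D$ has an ample irreducible component.
Then for $z$ in a dense open subset of $V\setminus D$, every
symmetrizer of $T(z)$ is scalar.

\subsubsection{Proof.}
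Symmetrizers are the solutions of a linear system depending
holomorphically on $z$, so it suffices to find one such $z$.

Take a nondegenerate point of the ample component lying on no other
component. Choose affine coordinates $(x,y)\in W\times\C$ centered
there, with $W=\C^{g-1}$ the tangent hyperplane. Locally $\theta$ is a
unit times $(y-\gamma(x))^m$, where $m>0$ and $\gamma$ begins with a
nondegenerate quadratic form $Q$. As $\epsilon\to0$, the functions
$\epsilon^{-2m}\theta(\epsilon x,\epsilon^2y)$ converge uniformly near
$(0,1)$ to a nonzero multiple of $(y-Q(x))^m$. The dimension of the
space of symmetrizers is upper semicontinuous and invariant under
linear changes of coordinates. So it suffices to treat the form $C$ of
third derivatives of $\log(y-Q(x))$ at $(0,1)$.

The cubic term of $\log(1+s-Q(x))$ is $s^3/3+sQ(x)$. Put $\nu=(0,1)$
and $\beta=\Hess Q$. For $x,x',x''\in W$ we have
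$$
C(\nu,\nu,\nu)=2,\quad C(\nu,\nu,x)=0,\quad
C(\nu,x,x')=\beta(x,x'),\quad C(x,x',x'')=0.
$$
Let $M$ be a symmetrizer of $C$, and let $l(x)$ be the
$\nu$--component of $Mx$. The identity $C(Mx,x',x'')=C(x,Mx',x'')$
gives $l(x)x'=l(x')x$. Since $\dim W\geq2$, this forces $l=0$, so
$MW\subset W$. Write $M\nu=x_0+\lambda\nu$ with $x_0\in W$. The
identity $C(M\nu,x,\nu)=C(\nu,Mx,\nu)$ gives $\beta(x_0,x)=0$, so
$x_0=0$. Finally $C(M\nu,x,x')=C(\nu,Mx,x')$ gives
$\lambda\beta(x,x')=\beta(Mx,x')$. Thus $M=\lambda\Id$.

\subsubsection{Proposition.}\label{rigidity}
Suppose that $g\geq3$ and that $D$ has an ample irreducible component.
Let $u$ be holomorphic on an open set $U'\subset V$, and let $\varphi$
be a holomorphic map from a ball in $V\setminus D$ to $U'$ with
$(\Hess u)\circ\varphi=H$. Then $\varphi(z)=\lambda z+w$ for some
$\lambda\in\C^\times$ and $w\in V$, and
$$
u(\lambda z+w)-\lambda^2\log\theta(z)
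$$
is an affine function of $z$.

\subsubsection{Proof.}
By Lemmas~\ref{symmetrizer} and~\ref{scalar},
$d\varphi=\lambda\Id$ for a holomorphic function $\lambda$. Given $j$,
choose $i\neq j$. Then
$\partial_j\lambda=\partial_j\partial_i\varphi_i
=\partial_i\partial_j\varphi_i=0$. So $\lambda$ is constant, and it is
nonzero because $H$ is not constant. The displayed function has zero
Hessian.

\subsection{Branches on abelian surfaces.}\label{surfaces}
Now let $g=2$. The symmetrizers of a binary cubic are cut out by two
linear equations in four unknowns, so Lemma~\ref{scalar} has no
analogue. Instead we continue a branch up to the divisor $D$.

\subsubsection{The correspondence.}\label{correspondence}
Let $\varphi$ be a branch. Its graph lies in the fiber product of
$A\setminus D$ with itself over $K$, which is finite over both factors.
So the Zariski closure of the graph in $A\times A$ is an irreducible
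surface dominating both factors. Let $X$ be a smooth projective
resolution of it, with projections $p,q:X\to A$. Then $p^*H=q^*H$, and
$\C(X)$ is the compositum of $p^*\F$ and $q^*\F$ over $\Pc$. In
particular
\begin{equation}\label{degrees}
\deg p\,=\,[\C(X):\Pc]\,/\,[\F:\Pc]\,=\,\deg q.
\end{equation}
The differential of $\varphi$ extends to the rational function
$M=dq\circ(dp)^{-1}$ on $X$, with values in $\operatorname{End}V$. If
$\omega$ is a nonzero holomorphic two--form on $A$, then
$$
\delta\,:=\,\det M\,=\,q^*\omega/p^*\omega.
$$

\subsubsection{Local formulas.}
Let $Z\subset X$ be an irreducible curve such that $Y=p(Z)$ is a
component of $D$, of multiplicity $m$. Near a general point, write $Y$
as $z_2=\gamma(z_1)$ in linear coordinates, and put
$$
x=z_1,\qquad y=z_2-\gamma(z_1),\qquad \kappa=\gamma''(x).
$$
If $Y$ is ample we may assume that $\kappa$ does not vanish. Otherwise
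$\kappa=0$. The coordinate vector fields $\partial_x,\partial_y$ are
$\tau=(1,\gamma'(x))$ and $\nu=(0,1)$, and
$\partial_x\tau=\kappa\nu$. Near a general point of $Z$ there are
coordinates $(x,t)$ on $X$ with $y=t^e$, where $e$ is the ramification
index of $p$ along $Z$. We regard Laurent series in $t$ as Puiseux
series in $y$. The symbol $O(y^k)$ denotes $y^k$ times a holomorphic
function of $(x,t)$, and $o(\cdot)$ refers to $t\to0$ with $x$ fixed
and general.

The function $\log\theta-m\log y$ is holomorphic in $(x,y)$. Therefore
\begin{equation}\label{H}
\begin{gathered}
H(\nu,\nu)=-m\,y^{-2}+O(1),\qquad H(\tau,\nu)=O(1),\\
H(\tau,\tau)=-m\kappa\,y^{-1}+O(1),
\end{gathered}
\end{equation}
and
\begin{equation}\label{T}
\begin{aligned}
T(\nu,\nu,\nu)&=2m\,y^{-3}+O(1),&\quad T(\tau,\nu,\nu)&=O(1),\\
T(\tau,\tau,\nu)&=m\kappa\,y^{-2}+O(1),& T(\tau,\tau,\tau)&=O(y^{-1}).
\end{aligned}
\end{equation}
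In particular $H$ has a pole of order exactly two along every component
of $D$.

Denote again by $\varphi$ a local lift of $q$ to $V$, and write
$\varphi=\xi\tau+\eta\nu$ with $\xi,\eta$ holomorphic in $(x,t)$. Then
$M\tau=a\tau+c\nu$ and $M\nu=b\tau+h\nu$, where
\begin{equation}\label{entries}
a=\xi_x,\qquad b=\xi_y,\qquad c=\eta_x+\kappa\xi,\qquad h=\eta_y.
\end{equation}
Since $y\partial_y=(t/e)\partial_t$, the functions $yb$ and $yh$ are
holomorphic and vanish on $Z$.

Finally put $\psi=\zeta\circ\varphi$, which is meromorphic in $(x,t)$,
and $n=\ord_Z(q^*D)/e$. From $H\circ\varphi=H$ we obtain
\begin{equation}\label{psi}
\begin{aligned}
\partial_y\psi(\tau)&=bH(\tau,\tau)+hH(\tau,\nu),\\
\partial_y\psi(\nu)&=bH(\tau,\nu)+hH(\nu,\nu),
\end{aligned}
\end{equation}
while the chain rule gives
\begin{equation}\label{residue}
b\,\psi(\tau)+h\,\psi(\nu)\,=\,\partial_y\log(\theta\circ\varphi)
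\,=\,(n+o(1))\,y^{-1}.
\end{equation}

\subsubsection{Lemma.}\label{ample curve}
Suppose that $Y$ is ample. Then $q(Z)$ is an ample component of $D$,
say of multiplicity $m'$. The function $M$ is regular at a general
point of $Z$, and there is a constant $\alpha$ such that along $Z$
$$
M\tau=\alpha\tau,\qquad \delta=\alpha^2=m'/m.
$$

\subsubsection{Proof.}
By Lemma~\ref{symmetrizer},
$T(M\tau,\nu,\cdot)=T(\tau,M\nu,\cdot)$. Evaluating on $\nu$ and on
$\tau$ gives
\begin{align*}
c\,T(\nu,\nu,\nu)&=b\,T(\tau,\tau,\nu)+(h-a)\,T(\tau,\nu,\nu),\\
(h-a)\,T(\tau,\tau,\nu)&=c\,T(\tau,\nu,\nu)-b\,T(\tau,\tau,\tau).
\end{align*}
By \eqref{T}, and since $\kappa\neq0$, these read
$$
c=\bigl(\tfrac12\kappa y+O(y^3)\bigr)b+O(y^3)(h-a),\qquad
h-a=O(y^2)c+O(y)b.
$$
Solving for $c$ and $h-a$, we find
\begin{equation}\label{solved}
c=\bigl(\tfrac12\kappa+O(y)\bigr)\,yb,\qquad h-a=O(1)\,yb.
\end{equation}
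Hence $a,c,h$ are holomorphic in $(x,t)$, and on $Z$ we have $c=0$ and
$h=a$. Call this common value $\alpha(x)$.

Next we show that $b$ is holomorphic. Otherwise its leading term is
$b_0(x)y^{k-1}$ with $0<k<1$. By \eqref{entries} we have
$c_y=\kappa b+h_x$. The left side has leading term
$\frac12k\kappa b_0y^{k-1}$ by \eqref{solved}, and the right side has
leading term $\kappa b_0y^{k-1}$. This gives $k=2$, a contradiction.
So $M$ is regular, and $\delta=ah-bc$ equals $\alpha^2$ on $Z$.

Now \eqref{H} and \eqref{psi} give
$$
\partial_y\psi(\tau)=O(y^{-1}),\qquad
\partial_y\psi(\nu)=(-m\alpha+o(1))\,y^{-2}.
$$
As $\psi$ is a Puiseux series in $y$, it follows that $\psi(\tau)$ is
bounded and that $\psi(\nu)=(m\alpha+o(1))y^{-1}$. Substituting in
\eqref{residue} gives
$$
n\,=\,m\,\alpha(x)^2.
$$
We have $n>0$, because $q^*H=p^*H$ has a pole along $Z$. So $\alpha$ is
a nonzero constant. Along $Z$ we have $\varphi_x=\alpha\tau(x)$, so
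$q(Z)$ is a curve with varying tangent direction. It is therefore an
ample component of $D$.

Let $e'$ be the ramification index of $q$ along $Z$. The poles of
$p^*H$ and $q^*H$ along $Z$ have orders $2e$ and $2e'$, so $e=e'$.
Hence $n=m'e'/e=m'$.

\subsubsection{Lemma.}\label{no contraction}
Suppose that $\delta=1$ identically. If $Z\subset X$ is an irreducible
curve which is not contracted by $p$, then it is not contracted by $q$.

\subsubsection{Proof.}
Suppose first that $p(Z)\not\subset D$. Then $q^*H=p^*H$ is regular at
a general point of $Z$, so $q(Z)\not\subset D$ by Lemma~\ref{arc}. It
is nonconstant on $Z$ by Proposition~\ref{finite}, so $q(Z)$ is not a
point. If $p(Z)$ is an ample component of $D$, apply
Lemma~\ref{ample curve}.

There remains the case of a component with $\kappa=0$, so that $\tau$
is constant. Assume that $q(Z)$ is a point. Then $\xi$ and $\eta$ are
constant on $Z$, and in particular $a=o(1)$. Since $\delta\neq0$, the
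function $\eta$ is not constant, and
$$
\eta=\eta_0+\eta_1(x)\,y^k+\text{higher terms},\qquad
\eta_0\in\C,\quad \eta_1\not\equiv0,\quad k>0.
$$
By \eqref{H} and \eqref{psi}, $\partial_y\psi(\tau)=o(y^{-1})$. So
$\psi(\tau)$ is bounded and $b\,\psi(\tau)=o(y^{-1})$. If $k<1$, then
$\partial_y\psi(\nu)$ has leading term $-mk\eta_1y^{k-3}$, so
$h\,\psi(\nu)$ has leading term
$$
\frac{mk^2\eta_1^2}{2-k}\;y^{2k-3}.
$$
Since $2k-3<-1$, this contradicts \eqref{residue}. Thus $k\geq1$, so
that $h=O(1)$ and $c=O(y)$. But then $\delta=ah-bc=o(1)$, contrary to
the hypothesis.

\section{The field of Kleinian functions.}\label{field}

\subsection{Divisors with an ample component.}

\subsubsection{Theorem.}\label{main}
Let $A$ be a complex abelian variety of dimension $g\geq2$, and $D$ an
effective divisor with at least one ample irreducible component. Let
$G$ be the group of transformations $z\mapsto\pm z+w$ preserving $D$.
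Then
$$
\C(\wp_{ij})\,=\,\C(A)^G.
$$
The finite map $H:A\setminus D\to K$ has degree $|G|$, and identifies
$(A\setminus D)/G$ with the normalization of $K$.

\subsubsection{}
Effective divisors on $A$ are nef, so $D$ is ample and
\S\,\ref{hessians} applies. The last sentence of the theorem follows
from the equality of fields and Proposition~\ref{finite}. By
\S\,\ref{count} it remains to show that every branch $\varphi$ is of
the form $\pm z+w$.

\subsubsection{Proof for $g\geq3$.}
Apply Proposition~\ref{rigidity} with $u=\log\theta$. We obtain
$\varphi(z)=\lambda z+w$, and by analytic continuation
$$
\varphi^*(d\log\theta)-\lambda^2\,d\log\theta
$$
is a constant one--form on $V$. Taking residues gives the equality
$\varphi^*D=\lambda^2D$ of divisors on $V$. Since $\varphi$ is an
automorphism of $V$, the finite set of multiplicities of the components
of $D$ is invariant under multiplication by $\lambda^2$. These are
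positive integers, so $\lambda^2=1$.

\subsubsection{Proof for $g=2$.}
We use the notation of \S\,\ref{correspondence}, and write $N$ for the
common degree in \eqref{degrees}.

{\em Step 1: every branch has $\delta=1$.} Choose an ample component
$Y$ of $D$ whose multiplicity is least among the ample components. The
trace of the holomorphic two--form $q^*\omega$ under $p$ is a
holomorphic two--form on $A$. It equals $(\Tr_p\delta)\,\omega$, so
$\Tr_p\delta$ is a constant. We evaluate this constant at a general
point of $Y$. There $p$ is finite, and by Lemma~\ref{ample curve} the
function $\delta$ is regular at each point of the fiber, with a value
$m'/m\geq1$. Hence $\Tr_p\delta$ is real and $\Tr_p\delta\geq N$.

Let $\mu$ be the multiple of $\omega\wedge\overline\omega$ of total
mass one. Then
$$
\int_X p^*\mu=N,\qquad
\int_X\delta\,p^*\mu=\Tr_p\delta,\qquad
\int_X|\delta|^2\,p^*\mu=\int_Xq^*\mu=N.
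$$
It follows that
$$
\int_X|\delta-1|^2\,p^*\mu\,=\,2N-2\Tr_p\delta\,\leq\,0,
$$
and so $\delta=1$.

{\em Step 2: the extension $\F/\Pc$ is unramified at the valuation of
every irreducible curve $R\subset A$.} Since the extension is finite,
the restriction of this valuation to $\Pc$ is divisorial. It therefore
corresponds to a curve on some smooth projective model $S$ of $\Pc$.
Near a general point of $R$, the rational map from $A$ to $S$ has the
form $(x,t)\mapsto(x,t^r)$ in analytic coordinates, where $r$ is the
ramification index. The local automorphism
$(x,t)\mapsto(x,\exp(2\pi i/r)\,t)$ preserves $H$, so it defines a
branch on a dense open subset of its domain. By Step~1 its Jacobian
determinant in linear coordinates is identically one. At the fixed
points $t=0$ this determinant is $\exp(2\pi i/r)$. Hence $r=1$.

{\em Step 3: every branch is affine.} Let $Z\subset X$ be an
irreducible curve not contracted by $p$. By
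Lemma~\ref{no contraction}, both $p(Z)$ and $q(Z)$ are curves. By
Step~2, the restrictions of the valuation $\ord_Z$ to $p^*\F$ and to
$q^*\F$ are unramified over $\Pc$. The same then holds for their
compositum $\C(X)$, so $p$ is unramified along $Z$.

Thus the normalization $A'$ of $A$ in $\C(X)$, taken by means of $p$,
is unramified over $A$ in codimension one. By purity of the branch
locus it is \'etale over $A$. So $A'$ is an abelian surface with
universal cover $V$. The rational map from $A'$ to $A$ induced by $q$
is a homomorphism followed by a translation, and therefore $M$ is
constant.

Finally, apply Lemma~\ref{ample curve} to a curve $Z$ over $Y$. The
vectors $\tau(x)$ span $V$ as $x$ varies, so $M=\alpha\Id$. Since
$\alpha^2=\delta=1$, we have $\varphi(z)=\pm z+w$.

\subsection{Other ample divisors.}
If third derivatives are allowed, finiteness alone gives the answer for
every ample divisor.

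\subsubsection{Proposition.}\label{third}
For every ample effective divisor $D$, the functions $\wp_{ij}$ and
$\wp_{ijk}$ generate $\C(A)^{G_0}$.

\subsubsection{Proof.}
These functions are invariant under $G_0$. As in \S\,\ref{count}, it
suffices to show that a branch with $T\circ\varphi=T$ is a translation.
Differentiating $H\circ\varphi=H$ gives
$T(z)(d\varphi_z\,v,\cdot,\cdot)=T(z)(v,\cdot,\cdot)$. The map
$v\mapsto T(z)(v,\cdot,\cdot)$ is the differential of $H$, and is
injective for general $z$ by Proposition~\ref{finite}. So
$d\varphi=\Id$.

\subsubsection{Hirzebruch's configuration.}
Let $\rho=\exp(2\pi i/3)$, $E=\C/\Z[\rho]$ and $A=E\times E$. Consider
the linear forms
$$
\ell_1=z_1,\qquad \ell_2=z_2,\qquad
\ell_3=\rho z_1-\rho^2z_2,\qquad \ell_4=\rho^2z_1+\rho z_2.
$$
Any two of them have a unit of $\Z[\rho]$ as determinant. So the
kernels of the maps $\ell_k:A\to E$ are four elliptic curves, any two
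of which meet only at the origin, and transversally. This is the
configuration of \cite{Hirzebruch}. Their sum $D$ is ample, with
$D^2=12$. Since the origin is its only singular point, $G=\{\pm1\}$.

\subsubsection{Proposition.}
For this divisor $K$ is a quadric cone, and $[\F:\Pc]=6$.

\subsubsection{Proof.}
Let $\sigma$ and $\wp$ be the Weierstrass functions of $\Z[\rho]$. Take
$\theta=\prod_k\sigma(\ell_k)$ and put $P_k=\wp(\ell_k(z))$. Then
$H=-\sum_kP_k\,\ell_k^{\otimes2}$. The only linear relation among the
$\ell_k^{\otimes2}$ is that their sum is zero, so the differences
$P_j-P_k$ are linear functions of $H$. One checks that
\begin{align*}
\ell_1+\ell_3&=-\rho^2(\ell_1+\ell_2),&
\ell_2+\ell_4&=\rho^2(\ell_1-\ell_2),\\
\ell_1-\ell_3&=\rho^2(\ell_3-\ell_4),&
\ell_2-\ell_4&=\rho^2(\ell_3+\ell_4).
\end{align*}
We have $\sigma(\epsilon u)=\epsilon\sigma(u)$ for every unit
$\epsilon$, and
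$$
\wp(u)-\wp(v)=-\frac{\sigma(u+v)\,\sigma(u-v)}{\sigma(u)^2\sigma(v)^2}.
$$
Together these give
$$
(P_1-P_3)(P_2-P_4)\,=\,-\rho^2\,(P_1-P_2)(P_3-P_4).
$$
In the coordinates $X_k=P_k-P_4$ on $\Sym^2V^*$, this is the
irreducible quadric cone $X_1X_2+\rho^2X_1X_3+\rho X_2X_3=0$. As $K$ is
a closed surface, it equals this cone.

To find the degree, consider the subsystem of $|2D|$ spanned by
$\theta^2$ and the entries of
$\theta^2H=\theta\Hess\theta-d\theta\otimes d\theta$. Its only base
point is the origin. There $\theta^2$ vanishes to order eight, and the
leading term of $-\theta^2H$ is the sextic
$$
\sum_k\Bigl(\prod_{j\neq k}\ell_j(z)^2\Bigr)\ell_k^{\otimes2}.
$$
This tensor is nonzero for all $z\neq0$. Indeed, if some $\ell_k(z)=0$
then exactly one summand survives, and otherwise its value on $(z,z)$
is $4\prod_j\ell_j(z)^2$. So a single blowup resolves the system, and
the moving part has self--intersection $4\cdot12-6^2=12$. Since the
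image is a quadric, the degree is six.

\section{Relations with Kummer varieties and moments.}
\label{consequences}

\subsection{Principal polarizations.}
Let $(A,\Theta)$ be principally polarized, with $\Theta$ symmetric. It
is a product of indecomposable factors $(A_k,\Theta_k)$,
$k=1,\dots,r$, and each $\Theta_k$ is irreducible
(\cite[\S\,4.3]{BL}).

\subsubsection{Corollary.}\label{ppav}
The $\wp_{ij}$ generate the function field of
$\prod_k(A_k/\{\pm1\})$, and $H$ has degree $2^r$. In particular, they
generate the field of all even abelian functions if and only if
$(A,\Theta)$ is indecomposable.

\subsubsection{Proof.}
We may take $\theta$ to be a product of theta functions of the factors.
Then $H$ is the product of the corresponding maps, so we may assume
$r=1$. No nonzero translation preserves $\Theta$, so $G=\{\pm1\}$. For
$g\geq2$ apply Theorem~\ref{main}. For $g=1$ this is the classical
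statement about $\wp$.

\subsubsection{}
The Kummer variety of an indecomposable $(A,\Theta)$ is embedded in
$|2\Theta|\cong\Pp^{2^g-1}$ by sending $z$ to the second order theta
function $v\mapsto\theta(z+v)\theta(z-v)$ (\cite[\S\,4.8]{BL}). Second
order theta functions are even. Those with vanishing $2$--jet at the
origin form the space $\Gamma_{00}$ of \cite{GG}. Since
$$
\theta(z+v)\,\theta(z-v)\,=\,\theta(z)^2
\bigl(1+H(z)(v,v)+\text{terms of order}\geq4\bigr),
$$
projection from $\Gamma_{00}$ sends $z$ to $[1:H(z)]$. So
Corollary~\ref{ppav} has the following geometric form.

\subsubsection{Corollary.}
For every indecomposable principally polarized abelian variety,
projection from $\Gamma_{00}$ maps the Kummer variety birationally onto
its image in $\Pp^{g(g+1)/2}$.

\subsection{Generators and differential equations.}

\subsubsection{Corollary.}
In the situation of Theorem~\ref{main}, suppose that no nonzero
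translation preserves $D$.
\begin{enumerate}
\item If no translate of $D$ is symmetric, then the $\wp_{ij}$ generate
$\C(A)$.
\item Otherwise $\C(A)$ is generated by the $\wp_{ij}$ and the single
function $\partial_v^3\log\theta$, for any nonzero $v\in V$.
\end{enumerate}

\subsubsection{Proof.}
In the first case $G$ is trivial. In the second it has order two, and
its generator changes the sign of $\partial_v^3\log\theta$. This
function is not zero. It has a triple pole along the ample component of
$D$, since $v$ is not tangent to that component at a general point.

\subsubsection{}
The equations of $K$ form a system of second order differential
equations satisfied by $\log\theta$. For $g\geq3$ we can list all its
nondegenerate solutions.

\subsubsection{Corollary.}
Suppose that $g\geq3$ and that $D$ has an ample irreducible component.
Let $u$ be holomorphic on a connected open subset of $V$. Assume that
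the map $\Hess u$ takes values in $K$ and is an immersion at some
point. Then near a general point
$$
u(z)\,=\,\lambda^2\log\theta\bigl((z-w)/\lambda\bigr)
+\text{an affine function},
$$
with $\lambda\in\C^\times$ and $w\in V$. Conversely, every such
function satisfies $\Hess u\in K$.

\subsubsection{Proof.}
Near a general point, $\Hess u$ is an isomorphism onto an open subset
of $K$ over which $H$ is unramified. Apply Proposition~\ref{rigidity}
to $\varphi=(\Hess u)^{-1}\circ H$. The converse is the chain rule.

\subsection{Discrete Gaussians.}
Let $B$ be a point of the Siegel upper half space and $\theta$ its
Riemann theta function. For $\theta(z)\neq0$, the complex discrete
Gaussian of \cite{AA} is, in the classical normalization, the
complex--valued distribution on $\Z^g$ given by
$$
\pi_z(n)\,=\,\theta(z)^{-1}\exp\bigl(\pi i\,n^tBn+2\pi i\,n^tz\bigr).
$$
Its covariance matrix is $(2\pi i)^{-2}H(z)$. Adding a period to $z$
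translates the distribution by an integer vector, and replacing $z$ by
$-z$ reflects it. Corollary~\ref{ppav} therefore gives:

\subsubsection{Corollary.}
Suppose that the principally polarized abelian variety $(A,\Theta)$
defined by $B$ is indecomposable. There is a dense Zariski open set
$U\subset A\setminus\Theta$ with the following property. If $z$ lies
over $U$, and $\pi_{z'}$ has the same covariance as $\pi_z$, then there
are a sign and a vector $l\in\Z^g$ such that
$\pi_{z'}(n)=\pi_z(\pm n+l)$ for all $n$.

\end{document}
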